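\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pt}{\widetilde{\mathbf{P}}}
\newcommand{\Et}{\widetilde{\mathbf{E}}}
\newcommand{\pt}{\tilde p}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the factorization formula for the semi-discrete parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the continuous-time directed polymer on $\Z^d$, $d \geq 3$, in a potential made of independent Wiener processes. Hurth, Khanin, and Navarro Lameda showed that at high temperature its point-to-point partition function factorizes on every sub-ballistic scale, with a polynomially small error. We give a short, self-contained proof of their theorem, built on a one-sided bound for exponentially tilted transition probabilities. The proof gives an explicit error exponent and works throughout the $L^2$-regime, which confirms a conjecture of those authors.
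\end{abstract}

\section{Introduction} \label{sec:intro}

A directed polymer is a random walk whose paths are reweighted by a random potential that changes in space and in time. The model comes from the work of Huse and Henley on disordered ferromagnets~\cite{HH}. Imbrie and Spencer~\cite{IS} and Bolthausen~\cite{Bol} proved that the polymer is diffusive in dimension $d \geq 3$ when the inverse temperature $\beta$ is small. For the general theory we refer to Comets~\cite{Com}. This paper deals with the semi-discrete model on $\Z^d \times \R$, whose partition functions solve the stochastic heat equation on the lattice~\cite{CM}.

A local form of diffusivity is Sinai's factorization formula
\begin{equation} \label{eq:intro}
Z_{x,s}^{y,t} = p_{t-s}^{y-x} \left( Z_{x,s}^{\infty} Z_{-\infty}^{y,t} + \delta_{x,s}^{y,t} \right).
\end{equation}
It writes the partition function of paths from $(x,s)$ to $(y,t)$ as the transition probability of the walk times one random factor for each endpoint, up to an error $\delta_{x,s}^{y,t}$. For $\|y-x\| = O(\sqrt{t-s})$, the error was shown to vanish as $t - s \to \infty$ by Sinai~\cite{Sin} in discrete time and by Kifer~\cite{Kif} in a continuous model. Vargas~\cite{Var} found another proof, based on second moments and random-walk bridges. In discrete time, Hurth, Khanin, Navarro Lameda, and Nazarov~\cite{HKNN} reached $\|y-x\| < (t-s)^{\sigma}$ for every $\sigma < 1$, and Junk~\cite{Jun} went beyond the $L^2$-regime for $\sigma < 3/4$. A recent short proof by Junk and Lacoin~\cite{JL}, also in discrete time, covers the whole weak-disorder regime. It concerns the diffusive scale and gives no rate.

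For the semi-discrete model, Hurth, Khanin, and Navarro Lameda~\cite{HKN} proved~\eqref{eq:intro} for small $\beta$ and every $\sigma < 1$, with a polynomial rate. They apply it in~\cite{HKNb} to global solutions of the stochastic heat equation. Their proof, the only one we know of, conditions on the jump times of the walk and expands the partition function along the embedded discrete-time path. It then sorts the terms by their gaps, imports estimates from~\cite{HKNN}, and controls atypical numbers of jumps in each case.

Our purpose is to give a short proof of this theorem (Theorem~\ref{thm:main}) that stays in continuous time. We tilt the walk so that its mean at time $t$ is the prescribed endpoint, which leaves the bridge unchanged. The endpoint is then almost a most likely position of the walk, however far away it is (Lemma~\ref{lm:key}). This fact is used twice. Applied to the longest gap between the meeting times of two bridges, it shows that the potential can be erased away from the two ends of the time interval. Applied to the erased interval, it shows that the two ends of the bridge are close in total variation to independent walks.

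The ingredients have precedents. Erasing the potential in the middle, and measuring the cost by the time two bridges spend together, is the scheme of Vargas~\cite{Var}. The role of one long gap goes back to Sinai~\cite{Sin} and is central in~\cite{HKNN, HKN}. Tilting followed by Fourier inversion is a classical method of large deviations. It is used to compare transition probabilities in~\cite[Section~3]{HKNN}, and tilted polymers appear in~\cite{Jun} and, in continuous time, in the work of Fukushima and Junk~\cite{FJ}. The simplification here comes from tilting the whole bridge once and noticing that the same upper bound suffices for both steps. No result from these papers is used in the proof.

Section~\ref{sec:setting} defines the model and states the results. Section~\ref{sec:transition} introduces the tilted walk, and Section~\ref{sec:second} contains a second-moment identity. The factorization formula is proved in Section~\ref{sec:proof}. The appendix contains the Fourier computation behind Lemma~\ref{lm:key}.

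\medskip

\textbf{Notation:} We use $\|\cdot\|$ and $\|\cdot\|_1$ for the Euclidean norm and the $1$-norm, $e_1, \ldots, e_d$ for the standard basis of $\R^d$, and $|I|$ for the Lebesgue measure of $I \subset \R$. The relation $A \lesssim B$ means $A \leq CB$ with a constant $C$ that depends only on $d$ and $\beta$.

\section{Setting and Main Results} \label{sec:setting}

We keep the notation of~\cite{HKN}. Let $d \geq 3$. Under $\Pp_{x,s}$, the walk $\eta$ starts from $x \in \Z^d$ at time $s$ and makes each of the jumps $\pm e_1, \ldots, \pm e_d$ at rate $1/(2d)$. Put $p_t^z := \Pp_{0,0}(\eta_t = z)$, and let $\Pp_{x,s}^{y,t} := \Pp_{x,s}(\,\cdot \mid \eta_t = y)$ be the law of the bridge. The corresponding expectations are $\E_{x,s}$ and $\E_{x,s}^{y,t}$.

The potential consists of independent two-sided Wiener processes $(W^z)_{z \in \Z^d}$, with law $Q$ and expectation $\langle \,\cdot\, \rangle$. For a path $\eta$ and a finite union $I$ of bounded intervals, the action and the normalized weight are
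$$
\AC_I(\eta) := \sum_{z \in \Z^d} \int_I \mathbf{1}_{\{\eta_u = z\}} \, dW^z_u,
\qquad
\Phi_I(\eta) := e^{\beta \AC_I(\eta) - \frac{\beta^2}{2} |I|}.
$$
The action is a finite sum of Wiener increments. It is centered Gaussian with variance $|I|$, so $\langle \Phi_I(\eta) \rangle = 1$. The partition functions are
$$
Z_{x,s}^{y,t} := p_{t-s}^{y-x} \, \E_{x,s}^{y,t} \Phi_{[s,t]},
\qquad
Z_{x,s}^t := \sum_{y \in \Z^d} Z_{x,s}^{y,t},
\qquad
Z_s^{y,t} := \sum_{x \in \Z^d} Z_{x,s}^{y,t}.
$$
By translation invariance and time reversal, the processes $(Z_{x,s}^{s+m})_{m \geq 0}$ and $(Z_{t-m}^{y,t})_{m \geq 0}$ both have the law of $(Z_{0,0}^m)_{m \geq 0}$.

\subsection{Limiting partition functions}

The expected total time that two independent walks from the origin spend together is
$$
G := \int_0^{\infty} p_{2r}^0 \, dr,
$$
which is finite because $d \geq 3$. Our only assumption on the temperature is $\beta^2 G < 1$. The next statement is a version of~\cite[Theorems~2.1 and~2.2]{HKN}. We prove it in Section~\ref{sec:second}.

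\begin{proposition} \label{prop:limit}
Let $\beta^2 G < 1$. The variables $Z_{x,s}^t$ and $Z_s^{y,t}$ are bounded in $L^2(Q)$, and the limits $Z_{x,s}^{\infty} := \lim_{t \to \infty} Z_{x,s}^t$ and $Z_{-\infty}^{y,t} := \lim_{s \to -\infty} Z_s^{y,t}$ exist in $L^2(Q)$. For $m > 0$,
$$
\left\langle \left( Z_{x,s}^{\infty} - Z_{x,s}^{s+m} \right)^2 \right\rangle
= \left\langle \left( Z_{-\infty}^{y,t} - Z_{t-m}^{y,t} \right)^2 \right\rangle
\lesssim m^{1 - \frac d2}.
$$
\end{proposition}

\subsection{Factorization formula}

\begin{theorem} \label{thm:main}
Let $\beta^2 G < 1$, and define $\delta_{x,s}^{y,t}$ by~\eqref{eq:intro}. For all $x, y \in \Z^d$ and $s < t$,
\begin{equation} \label{eq:main}
\left\langle |\delta_{x,s}^{y,t}| \right\rangle \lesssim \left( \frac{1 + \|y-x\|}{t-s} \right)^{\frac{d-2}{d+2}}.
\end{equation}
In particular, if $\sigma \in (0,1)$ and $0 < \theta < (1-\sigma) \frac{d-2}{d+2}$, then
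\begin{equation} \label{eq:main_sigma}
\lim_{(t-s) \to \infty} (t-s)^{\theta} \sup_{x,y \in \Z^d : \, \|x-y\| < (t-s)^{\sigma}} \left\langle |\delta_{x,s}^{y,t}| \right\rangle = 0.
\end{equation}
\end{theorem}

The range of $\beta$ does not depend on $\sigma$, and $\theta$ does not depend on $\beta$. Thus~\eqref{eq:main_sigma} contains the main result of~\cite{HKN}, which is Theorem~2.4 there.

That result is conjectured in~\cite{HKN} to hold whenever $\beta^2 < 1/(1+\alpha_d)$. Here $\alpha_d := \sum_{n \geq 1} \sum_z (q_n^z)^2 = \sum_{n \geq 1} q_{2n}^0$, and $q_n^z$ are the transition probabilities of the discrete-time simple random walk. Each visit of $\eta$ to the origin has mean duration $1$, so $2G = \int_0^\infty p_r^0 \, dr = 1 + \alpha_d$. Our assumption therefore reads $\beta^2 < 2/(1+\alpha_d)$, and it includes the conjectured range. As we will see in Section~\ref{sec:second}, it is exactly the condition for $Z_{0,0}^t$ to be bounded in $L^2(Q)$. We do not treat the rest of the weak-disorder regime.

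\section{Transition Probabilities for the Tilted Random Walk} \label{sec:transition}

Fix $t > 0$ and $y \in \Z^d$, and define $a, v \in \R^d$ by
$$
\frac{\sinh a_j}{d} = \frac{y_j}{t}, \qquad v_j := \frac{\cosh a_j}{d}, \qquad 1 \leq j \leq d.
$$
Let $\Pt$, with expectation $\Et$, be the law of the walk that starts from the origin at time $0$ and makes the jump $\pm e_j$ at rate $e^{\pm a_j}/(2d)$. Then $\Et \eta_t = y$. Put $\pt_r^z := \Pt(\eta_r = z)$. On paths over $[0,t]$, the density of $\Pt$ with respect to $\Pp_{0,0}$ is $\exp(\sum_j a_j \eta_t^{(j)} + t - t \sum_j v_j)$, where $\eta^{(j)}$ is the $j$th coordinate of $\eta$. This density depends only on $\eta_t$, so
\begin{equation} \label{eq:same_bridge}
\Pt(\,\cdot \mid \eta_t = y) = \Pp_{0,0}^{y,t} \qquad \text{on paths over } [0,t].
\end{equation}

\begin{lemma}[Key Lemma] \label{lm:key}
There are constants $c, t_0 \geq 1$, depending only on $d$, such that for all $t \geq t_0$ and $y \in \Z^d$,
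\begin{align}
\sum_{z \in \Z^d} (\pt_r^z)^2 &\leq \sum_{z \in \Z^d} (p_r^z)^2 = p_{2r}^0 \leq c \, r^{-\frac d2}, && r > 0, \label{eq:collision} \\
\max_{z \in \Z^d} \frac{\pt_r^z}{\pt_t^y} &\leq \left( 1 + \frac{c}{1+r} \right) \left( \frac tr \right)^{\frac d2}, && 0 < r \leq t. \label{eq:ratio}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:proof}.

\section{Second Moments and Proof of Proposition~\ref{prop:limit}} \label{sec:second}

For two paths $\eta, \eta'$, let $L_I := |\{u \in I : \eta_u = \eta'_u\}|$. The Gaussian variables $\AC_I(\eta)$ and $\AC_J(\eta')$ have covariance $L_{I \cap J}$, so $\langle \Phi_I(\eta) \Phi_J(\eta') \rangle = e^{\beta^2 L_{I \cap J}}$. Let $\Pp$ be any law on paths, with expectation $\E$, and let $J \subset I$. Expanding first the square and then the exponentials, we obtain
\begin{align}
\left\langle (\E \Phi_I - \E \Phi_J)^2 \right\rangle
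&= \E^{\otimes 2} \left[ e^{\beta^2 L_I} - e^{\beta^2 L_J} \right] \notag \\
&= \sum_{k=1}^{\infty} \beta^{2k} \int_{\substack{s_1 < \dots < s_k \\ \sbf \in I^k \setminus J^k}}
\Pp^{\otimes 2} \big( \eta_{s_i} = \eta'_{s_i}, \ 1 \leq i \leq k \big) \, d\sbf. \label{eq:replica}
\end{align}
For the free walk and for the bridge, we will bound~\eqref{eq:replica} by the same series,
$$
S(m) := \sum_{k=1}^{\infty} (k+1)^{d+1} \beta^{2k} \int_{\substack{r_1, \ldots, r_k > 0 \\ r_1 + \dots + r_k > m}} \ \prod_{i=1}^k p_{2r_i}^0 \, dr_i, \qquad m \geq 0.
$$
Assume $\beta^2 G < 1$. The $k$th integral is at most $G^k$, so $S(0) < \infty$. For $m > 0$, one of the $r_i$ must exceed $m/k$. By~\eqref{eq:collision}, the $k$th integral is then at most
$$
k G^{k-1} \int_{m/k}^{\infty} p_{2r}^0 \, dr \lesssim k^{\frac d2} G^k m^{1 - \frac d2}.
$$
Summing over $k$ gives
\begin{equation} \label{eq:S}
S(m) \lesssim m^{1 - \frac d2}.
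\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
It suffices to consider $Z_{0,0}^m = \E_{0,0} \Phi_{[0,m]}$. Apply~\eqref{eq:replica} with $\Pp = \Pp_{0,0}$, $I = [0,T]$, and $J = [0,m]$, where $T > m \geq 0$. In the variables $r_i := s_i - s_{i-1}$, with $s_0 := 0$, the integrand is $\prod_i p_{2r_i}^0$ and the domain is $m < r_1 + \dots + r_k \leq T$. Hence
$$
\left\langle (Z_{0,0}^T - Z_{0,0}^m)^2 \right\rangle \leq S(m).
$$
Since $Z_{0,0}^0 = 1$, the case $m = 0$ gives boundedness in $L^2(Q)$. The Cauchy property and the rate follow from~\eqref{eq:S}.
\end{proof}

For any $\beta$, the same computation shows that the variance of $Z_{0,0}^T$ increases to $\sum_{k \geq 1} (\beta^2 G)^k$. So $\beta^2 G < 1$ is also necessary for boundedness in $L^2(Q)$.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

By translation invariance we may take $(x,s) = (0,0)$. We keep the potential only during a time $m$ at each end of $[0,t]$, and set
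$$
J := [0,m] \cup [t-m,t], \qquad Y := \E_{0,0}^{y,t} \Phi_J.
$$

\begin{lemma}[Central Lemma] \label{lm:central}
Let $\beta^2 G < 1$, $t \geq t_0$, $1 \leq m \leq t/4$, and $y \in \Z^d$. Then:
\begin{enumerate}
\item $\displaystyle \left\langle \left( Z_{0,0}^{y,t} / p_t^y - Y \right)^2 \right\rangle \lesssim m^{1 - \frac d2}$;
\item $\displaystyle \left\langle \left| Y - Z_{0,0}^m Z_{t-m}^{y,t} \right| \right\rangle \lesssim m \, \frac{1 + \|y\|}{t}$.
\end{enumerate}
\end{lemma}

We first deduce the theorem and then prove the two parts of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps := (1 + \|y\|)/t$ and $m := \eps^{-4/(d+2)}$. We always have $\langle |\delta_{0,0}^{y,t}| \rangle \leq 1 + \langle (Z_{0,0}^{\infty})^2 \rangle$, so we may assume that $\eps$ is less than a small constant depending on $d$. Since $t \geq 1/\eps$ and $m/t \leq m \eps = \eps^{(d-2)/(d+2)}$, the hypotheses of Lemma~\ref{lm:central} then hold. Proposition~\ref{prop:limit} and the Cauchy--Schwarz inequality give
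$$
\left\langle \left| Z_{0,0}^m Z_{t-m}^{y,t} - Z_{0,0}^{\infty} Z_{-\infty}^{y,t} \right| \right\rangle \lesssim m^{-\frac{d-2}{4}}.
$$
Together with Lemma~\ref{lm:central}, this yields
$$
\left\langle |\delta_{0,0}^{y,t}| \right\rangle \lesssim m^{-\frac{d-2}{4}} + m \eps = 2 \eps^{\frac{d-2}{d+2}},
$$
which is~\eqref{eq:main}. If $t \geq 1$ and $\|y\| < t^{\sigma}$, then $\eps \leq 2 t^{\sigma - 1}$, and~\eqref{eq:main_sigma} follows.
\end{proof}

\subsection{Proof of the Central Lemma, Part 1: The longest gap}

Apply~\eqref{eq:replica} with $\Pp = \Pp_{0,0}^{y,t}$ and $I = [0,t]$. The times $s_1 < \dots < s_k$ cut $[0,t]$ into $k+1$ gaps, of lengths $r_0, \ldots, r_k$. Two bridges meet at all these times exactly when their increments agree over every gap. By~\eqref{eq:same_bridge}, the integrand in~\eqref{eq:replica} therefore equals
\begin{equation} \label{eq:bridge_collision}
\frac{1}{(\pt_t^y)^2} \sum_{z_0 + \dots + z_k = y} \ \prod_{i=0}^k \left( \pt_{r_i}^{z_i} \right)^2.
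\end{equation}
Let $l$ be the index of a longest gap. Then $r_l \geq t/(k+1)$, so~\eqref{eq:ratio} gives $(\pt_{r_l}^{z_l} / \pt_t^y)^2 \lesssim (k+1)^d$. The variables $(z_i)_{i \neq l}$ range freely over $\Z^d$ and determine $z_l$. Summing over them with~\eqref{eq:collision}, we bound~\eqref{eq:bridge_collision} by a constant, independent of $k$, times
$$
(k+1)^d \prod_{i \neq l} p_{2r_i}^0.
$$
On the domain of integration some $s_i$ lies in $(m, t-m)$. Hence every gap is shorter than $t - m$, and $\sum_{i \neq l} r_i = t - r_l > m$. For each of the $k+1$ values of $l$, the affine change of variables $\sbf \mapsto (r_i)_{i \neq l}$ preserves Lebesgue measure. So~\eqref{eq:replica} is at most a constant times $S(m)$, and~\eqref{eq:S} completes the proof. \qed

\subsection{Proof of the Central Lemma, Part 2: The two ends}

Let $\Gc$ be the $\sigma$-field generated by the times and directions of the jumps of $\eta$ during $J$. Translate the last piece of the path so that it ends at $y$, and consider the weight
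$$
\Psi(\eta) := \Phi_{[0,m]}(\eta) \, \Phi_{[t-m,t]}(\eta + y - \eta_t).
$$
For a fixed potential, $\Psi$ is a positive $\Gc$-measurable function of the path. For a fixed path, $\langle \Psi \rangle = 1$. Moreover,
$$
\E_{0,0}^{y,t} \Psi = Y, \qquad \E_{0,0} \Psi = Z_{0,0}^m Z_{t-m}^{y,t}.
$$
The first identity holds because $\eta_t = y$ for the bridge. For the second, note that the two factors of $\Psi$ are independent under $\Pp_{0,0}$, and that the event $\{\eta_t - \eta_{t-m} = y - z\}$ contributes $Z_{z,t-m}^{y,t}$ to the mean of the second factor.

Write $\|\cdot\|_{\Gc}$ for the total variation norm of a signed measure restricted to $\Gc$, that is, the $L^1$-norm of its density. Since $\Psi > 0$ and $\langle \Psi \rangle = 1$, Fubini's theorem gives
\begin{equation} \label{eq:TV}
\left\langle \left| Y - Z_{0,0}^m Z_{t-m}^{y,t} \right| \right\rangle
\leq \big\| \Pp_{0,0}^{y,t} - \Pp_{0,0} \big\|_{\Gc}
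\leq \big\| \Pp_{0,0}^{y,t} - \Pt \big\|_{\Gc} + \big\| \Pt - \Pp_{0,0} \big\|_{\Gc}.
\end{equation}

Consider the first term on the right. Let $X$ be the sum of the jumps during $J$. By~\eqref{eq:same_bridge} and independence of increments, the density of $\Pp_{0,0}^{y,t}$ with respect to $\Pt$ on $\Gc$ is $f := \pt_{t-2m}^{y - X} / \pt_t^y$. Since $1 \leq m \leq t/4$, the bound~\eqref{eq:ratio} with $r = t - 2m$ gives $(f - 1)_+ \lesssim m/t$. No lower bound on $f$ is needed, because $\Et f = 1$. As in Scheff\'e's lemma,
$$
\big\| \Pp_{0,0}^{y,t} - \Pt \big\|_{\Gc} = \Et |f - 1| = 2 \, \Et (f-1)_+ \lesssim \frac mt.
$$

For the second term, couple the tilted and the symmetric walk so that, in each of the $2d$ directions, the slower Poisson process of jumps is contained in the faster one. Jumps made by only one of the walks occur at total rate
$$
\sum_{j=1}^d \frac{|e^{a_j} - 1| + |e^{-a_j} - 1|}{2d} = \sum_{j=1}^d \frac{|\sinh a_j|}{d} = \frac{\|y\|_1}{t}.
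$$
The probability of such a jump during $J$ is at most $2m \|y\|_1 / t$. Therefore $\| \Pt - \Pp_{0,0} \|_{\Gc} \leq 4 m \|y\|_1 / t$. Inserting the two bounds into~\eqref{eq:TV} completes the proof. \qed

\appendix

\section{Proof of the Estimates for Transition Probabilities} \label{app:proof}

We prove Lemma~\ref{lm:key}. All constants here depend only on $d$. For $w > 0$, let
$$
g(w) := \frac{1}{2\pi} \int_{-\pi}^{\pi} e^{-w(1 - \cos \xi)} \, d\xi.
$$
This function is decreasing and at most $1$. Since $1 - \cos \xi \geq 2\xi^2/\pi^2$ on $[-\pi,\pi]$,
\begin{equation} \label{eq:moments}
\int_{-\pi}^{\pi} \xi^{2n} e^{-w(1 - \cos \xi)} \, d\xi \lesssim w^{-n - \frac12}, \qquad n = 0, 2, 3.
\end{equation}
We also need the standard Laplace approximation
\begin{equation} \label{eq:Laplace}
g(w) = (2\pi w)^{-\frac12} + O\big( w^{-\frac32} \big).
\end{equation}
Indeed, replacing the integrand of $g$ with $e^{-w\xi^2/2}$ changes it by at most $w \xi^4 e^{-w(1 - \cos \xi)}$, to which~\eqref{eq:moments} applies. Extending the integral to $\R$ then adds at most $\int_{\R} \xi^2 e^{-w\xi^2/2} \, d\xi \lesssim w^{-3/2}$.

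Under $\Pt$ the coordinates of $\eta_r$ are independent. The $j$th one is a difference of two independent Poisson variables, with mean $\mu := r y_j / t$ and variance $w := r v_j$. Because $\cosh a_j \geq \max\{1, |\sinh a_j|\}$, we have
$$
w \geq r/d \qquad \text{and} \qquad w \geq |\mu|.
$$
Its characteristic function is $\exp(-w(1 - \cos \xi) + \mathrm{i} \mu \sin \xi)$. By Parseval's identity,
$$
\sum_{z \in \Z^d} (\pt_r^z)^2 = \prod_{j=1}^d g(2 r v_j) \leq g(2r/d)^d = \sum_{z \in \Z^d} (p_r^z)^2.
$$
The last sum equals $p_{2r}^0$ by symmetry of the walk, and $g(2r/d)^d \lesssim r^{-d/2}$ by~\eqref{eq:moments}. This proves~\eqref{eq:collision}.

For $n \in \Z$, Fourier inversion gives
\begin{equation} \label{eq:inversion}
\Pt\big( \eta_r^{(j)} = n \big) = \frac{1}{2\pi} \int_{-\pi}^{\pi} e^{-w(1 - \cos \xi)} \cos(\mu \sin \xi - n \xi) \, d\xi \leq g(w).
\end{equation}
Using~\eqref{eq:Laplace} for $w \geq 1$ and $g \leq 1$ for $w < 1$, and then $w \geq r/d$, we get
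\begin{equation} \label{eq:upper}
\Pt\big( \eta_r^{(j)} = n \big) \leq (2\pi r v_j)^{-\frac12} \left( 1 + \frac{C}{1+r} \right).
\end{equation}
Now take $r = t$ and $n = y_j$, so that $n = \mu$. Since $|\sin \xi - \xi| \leq |\xi|^3$ and $|\mu| \leq w$, the factor $\cos(\mu(\sin \xi - \xi))$ in~\eqref{eq:inversion} is at least $1 - w^2 \xi^6$. By~\eqref{eq:moments} and~\eqref{eq:Laplace},
\begin{equation} \label{eq:lower}
\Pt\big( \eta_t^{(j)} = y_j \big) \geq g(w) - O\big( w^{-\frac32} \big) \geq (2\pi t v_j)^{-\frac12} \left( 1 - \frac{C}{t} \right),
\end{equation}
where $C \geq 1$ is chosen large enough for both~\eqref{eq:upper} and~\eqref{eq:lower}. Let $t \geq t_0 := 2C$ and $0 < r \leq t$. Then $(1 - C/t)^{-1} \leq 1 + 2C/t \leq 1 + 4C/(1+r)$. When we divide~\eqref{eq:upper} by~\eqref{eq:lower}, the factor $v_j$ cancels. Taking the product over $j$ gives~\eqref{eq:ratio}. \qed

\end{document}
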